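# A counting proof of cutoff on Ramanujan complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman and Parzanchevski proved that simple random walk on the Ramanujan complexes of $\mathrm{PGL}_d$ has total-variation cutoff at time $C_{d,q}\log_q n$, with window $O(\sqrt{\log n})$. We give a short, self-contained proof for all $d$ at once. Both bounds on the mixing time follow from one inequality, proved by counting chains of lattices in two ways. The proof also gives the Gaussian limit profile.

## 1. The theorem

### Setting

Fix $d\ge2$ and a non-archimedean local field $F$ with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Let $\mathcal B$ be the building of $G=\mathrm{PGL}_d(F)$. Its vertex set $V$ consists of the homothety classes $[L]$ of $\mathcal O$-lattices in $F^d$. The neighbours of $[L]$ correspond bijectively to the lattices $M$ with $\varpi L\subsetneq M\subsetneq L$. Let $(Y_t)$ be simple random walk on $V$. Its $t$-step kernel $p_t(x,y)$ is symmetric and $G$-invariant.

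Let $\Gamma\le G$ be discrete, torsion-free and cocompact, so that it acts freely on $V$. Let $X=\Gamma\backslash\mathcal B$ have $n$ vertices, and let $\varphi$ be the quotient map. Simple random walk on $X$ is $\varphi(Y_t)$. Write $\mu_t$ for its law when started at a vertex $v$, and $\pi$ for the uniform law. Put
$$D_v(t)=\|\mu_t-\pi\|_{TV},\qquad t_{\rm mix}(\varepsilon)=\min\{t:\max_vD_v(t)<\varepsilon\},\qquad \ell=\log_q n .$$
As in [CP], when $d=2$ we exclude bipartite graphs, on which the walk does not mix.

A function on $X$ is *trivial* if its lift is $\mathrm{PSL}_d(F)$-invariant. The complex $X$ is *Ramanujan* if, for every $G$-equivariant branching operator on cells, the spectrum on the orthogonal complement of the trivial functions lies in the $\ell^2$-spectrum of the same operator on $\mathcal B$.

We need this only for symmetric operators on vertices. These are the symmetric $G$-invariant kernels $A:V\times V\to\{0,1\}$ with finitely supported rows. The induced matrix
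$$A_X(\varphi x,\varphi y)=\sum_{g\in\Gamma}A(x,gy)$$
is symmetric and preserves the trivial functions. It therefore commutes with the orthogonal projection $\Pi$ onto them. The norm of a symmetric matrix is its spectral radius, so the definition gives
$$\|(1-\Pi)A_X\|\le\|A\|_{\ell^2(V)\to\ell^2(V)}. \tag{1}$$

### Statement

For $\alpha\in\mathbb Z^d$ and $\gamma\in\{0,1\}^d$ put
$$|\alpha|=\sum_i\alpha_i,\qquad R(\alpha)=\sum_{i<j}(\alpha_i-\alpha_j),\qquad Z(\gamma)=\#\{i<j:\gamma_i=1,\ \gamma_j=0\}.$$
Sums over $i<j$ always run over all pairs $1\le i<j\le d$.

Choose a nonconstant $\gamma\in\{0,1\}^d$ with probability proportional to $q^{Z(\gamma)}$. Let $\mathcal E$ and $\sigma^2$ be the mean and variance of $R(\gamma)$, and let $S_t$ be a sum of $t$ independent copies of $R(\gamma)$. Since $R(\gamma)=\sum_{j=1}^{d-1}j(d-j)(\gamma_j-\gamma_{j+1})$, the constant $C_{d,q}$ of [CP] is $1/\mathcal E$. Let $\Phi$ be the standard normal distribution function.

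**Theorem.** *For every fixed $s\in\mathbb R$, uniformly over Ramanujan quotients $X$ of $\mathcal B$ and starting vertices $v$,*
$$D_v\Big(\big\lfloor \ell/\mathcal E+s\sqrt\ell\,\big\rfloor\Big)\longrightarrow\Phi\big(-s\,\mathcal E^{3/2}/\sigma\big)\qquad(n\to\infty).$$
*In particular, for every $\varepsilon\in(0,1)$,*
$$t_{\rm mix}(\varepsilon)=C_{d,q}\log_q n+O_\varepsilon\big(\sqrt{\log n}\big).$$
*For each $d$, the constant $C_{d,q}$ is a rational function of $q$ and equals $\frac1{\lfloor d/2\rfloor\lceil d/2\rceil}+O(1/q)$.*

### Previous work

For $d=2$ the theorem, including the profile, is due to Lubetzky and Peres [LP]. Other proofs of cutoff on Ramanujan graphs were given by Hermon [H], Bordenave and Lacoin [BL], Ozawa [O] and Altschuler [A].

For general $d$, the last two assertions are the main theorem of Chapman and Parzanchevski [CP]. They project the walk to a Weyl chamber and prove that it eventually avoids the walls. They then factor each Cartan sphere into geodesic flows on cells of every positive dimension. These flows are non-normal operators, and their powers are bounded using the representation-theoretic results of Lubetzky, Lubotzky and Parzanchevski [LLP].

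Dalal, Evra and Parzanchevski [DEP] have since proved a much more general cutoff theorem, for buildings of arbitrary semisimple $p$-adic groups. It rests on bounds for Hecke operators in unitary representations in terms of the decay of matrix coefficients.

### What is new

The contribution is an elementary proof. Apart from the definition (1), it uses only normal forms of matrices, Cauchy–Schwarz, convergence of a random walk on a finite cyclic group, and the central limit theorem for i.i.d. variables. It needs no representation theory, spherical functions, higher-dimensional cells, non-normal operators or analysis of walls.

The main step is the double count in Lemma 2, which yields both bounds on the mixing time. The Gaussian profile, which is not stated in [CP], comes at no extra cost and shows that the order of the window is sharp.

Several ideas around this step are known. Lemma 2 is a form of Harish-Chandra's estimate for the function $\Xi$, usually obtained for $p$-adic groups from Macdonald's formula [M]; compare the radial Haagerup inequality in [V]. I have not seen the counting proof elsewhere. Our use of the Schur test is a form of Herz's majorization principle. Following a horospherical height instead of a distance is a classical device; compare [GK]. Combining a truncated heat kernel with a norm bound of rapid-decay type is the strategy of [BL]. No result from these works is used below.

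## 2. The height of the walk

By column operations, every lattice is $L=b\,\mathcal O^d$ with $b$ upper triangular. Let $a(L)\in\mathbb Z^d$ list the valuations of the diagonal entries of $b$. This is well defined, because a triangular matrix in $\mathrm{GL}_d(\mathcal O)$ has units on its diagonal. Since $R(1,\dots,1)=0$, the *height*
$$h([L])=R(a(L))$$
is a function on $V$.

We need two standard counts. Multiplication by $b^{-1}$ preserves the differences $a(M)-a(L)$, so it suffices to check them for $L=\mathcal O^d$.

**Sublattices.** *If $M\subseteq L$, then $\alpha=a(M)-a(L)$ has nonnegative entries. Each such $\alpha$ arises from $q^{\sum_{i<j}\alpha_i}$ sublattices.*

This is Hermite normal form. The lattice $M$ has a unique upper triangular basis matrix with diagonal $(\varpi^{\alpha_i})$ whose $(i,j)$ entry, for $i<j$, lies in a fixed set of representatives of $\mathcal O/\varpi^{\alpha_i}\mathcal O$.

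**Neighbours.** *If $\varpi L\subsetneq M\subsetneq L$, then $\gamma=a(M)-a(L)$ is a nonconstant vector in $\{0,1\}^d$. Each such $\gamma$ arises from $q^{Z(\gamma)}$ neighbours.*

This is reduced echelon form. The subspace $M/\varpi L\subset\mathbb F_q^d$ has a unique basis $(z_j)_{j\in J}$ in which $z_j$ has its last nonzero entry, a $1$, in position $j$, and vanishes at the other positions in $J$. Lifts of the $z_j$, together with $\varpi e_i$ for $i\notin J$, form a triangular basis of $M$. So $\gamma$ is the indicator of the complement of $J$. The free entries of the $z_j$ correspond to the pairs $i<j$ with $i\notin J$ and $j\in J$, and there are $Z(\gamma)$ of these.

**Lemma 1.** *From any starting vertex, $h(Y_t)-h(Y_0)$ has the law of $S_t$. Moreover $\mathbb E\,q^{-S_t}=1$, and*
$$p_t(x,y)\le q^{-(h(y)-h(x))}\qquad(x,y\in V).\tag{2}$$

*Proof.* The first claim follows from the count of neighbours, which is the same at every vertex. Next, $Z(\gamma)-R(\gamma)=Z(\mathbf 1-\gamma)$, and $\gamma\mapsto\mathbf 1-\gamma$ permutes the nonconstant vectors. Hence $\mathbb E\,q^{-S_1}=1$, and so $\mathbb E\,q^{-S_t}=1$. For the walk started at $y$, this says
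$$\sum_z p_t(y,z)\,q^{h(y)-h(z)}=1 .$$
Keep only the term $z=x$ and use the symmetry of $p_t$. ∎

## 3. The double count

**Lemma 2.** *Let $N=(t+1)^{d^2}$. The kernel $p_t$ takes at most $N$ nonzero values, and for every $x\in V$,*
$$\sum_{y\in V}\sqrt{p_t(x,y)}\;q^{-(h(y)-h(x))/2}\le N. \tag{3}$$

*Proof.* Write $x=[L]$. Consider all chains of lattices
$$L=L_0\supseteq L_1\supseteq\dots\supseteq L_d\supseteq\varpi^tL,$$
with repetitions allowed. Give a chain the weight $q^{-\sum_{i<j}\alpha_i}$, where $\alpha=a(L_d)-a(L)$.

*The total weight is at most $N$.* Each of the $d$ increments $a(L_r)-a(L_{r-1})$ lies in $\{0,\dots,t\}^d$, so there are at most $N$ sequences of increments. Fix one, with sum $\alpha$. By the count of sublattices, applied $d$ times, at most $q^{\sum_{i<j}\alpha_i}$ chains have these increments. Together they weigh at most $1$.

*The chains with $[L_d]=y$ weigh at least the $y$-term of (3).* We may assume $p_t(x,y)>0$. Following a path of length $t$ gives $y=[M]$ with $L\supseteq M\supseteq\varpi^tL$. By Smith normal form, some element of $\mathrm{GL}_d(F)$ takes $(L,M)$ to
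$$\big(\mathcal O^d,\ \mathrm{diag}(\varpi^{\lambda_1},\dots,\varpi^{\lambda_d})\,\mathcal O^d\big),\qquad t\ge\lambda_1\ge\dots\ge\lambda_d\ge0 .$$
By $G$-invariance, $p_t(x,y)$ depends only on $\lambda$, so $p_t$ takes at most $(t+1)^d\le N$ nonzero values. Applying (2) to the displayed pair gives
$$p_t(x,y)\le q^{-R(\lambda)}. \tag{4}$$

Chains with $L_d=M$ correspond to chains of submodules
$$0=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_d=Q,\qquad Q=\bigoplus_{i=1}^d\mathcal O/\varpi^{\lambda_i}\mathcal O\cong L/M .$$
We claim that there are at least $q^{\sum_{i<j}\lambda_j}$ of these. This is clear for one summand. In general write $Q=(\mathcal O/\varpi^{\lambda_1}\mathcal O)\oplus Q'$. For any $z\in Q'$ we have $\varpi^{\lambda_1}z=0$, so the submodule $Q_1=\mathcal O\cdot(1,z)$ is the graph of a homomorphism from the first summand to $Q'$. This gives $|Q'|=q^{\lambda_2+\dots+\lambda_d}$ distinct choices of $Q_1$, each with $Q/Q_1\cong Q'$. The claim follows by induction on the number of summands.

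Now put $\alpha=a(M)-a(L)$, so that $R(\alpha)=h(y)-h(x)$. Both $|\alpha|$ and $|\lambda|$ equal $\log_q[L:M]$, and therefore $\sum_{i<j}(\alpha_i+\alpha_j)=\sum_{i<j}(\lambda_i+\lambda_j)$. So the chains with $L_d=M$ weigh at least
$$q^{\sum_{i<j}(\lambda_j-\alpha_i)}=q^{-R(\lambda)/2}\,q^{-R(\alpha)/2}\ge\sqrt{p_t(x,y)}\;q^{-(h(y)-h(x))/2},$$
where the last step is (4). Summing over $y$ proves (3). ∎

## 4. Proof of the theorem

Start $(Y_t)$ at a lift $o$ of $v$. The lemmas involve only differences of heights, so we may subtract a constant and assume $h(o)=0$. Fix $t\ge0$ and $u>0$, and let $N=(t+1)^{d^2}$.

### Lower bound

Since $\mu_t(w)=\sum_{\varphi(y)=w}p_t(o,y)$,
$$1-D_v(t)=\sum_{w}\min\{\mu_t(w),1/n\}\le\sum_{y\in V}\min\{p_t(o,y),q^{-\ell}\}.$$
If $h(y)>\ell-u$, bound the minimum by $p_t(o,y)$. Otherwise bound it by the geometric mean, which is at most $q^{-u/2}\sqrt{p_t(o,y)}\,q^{-h(y)/2}$. Lemmas 1 and 2 give
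$$D_v(t)\ \ge\ \mathbb P(S_t\le\ell-u)-Nq^{-u/2}. \tag{5}$$

### Upper bound

We bound the two terms of $\mu_t-\pi=(\Pi\mu_t-\pi)+(1-\Pi)\mu_t$.

*The trivial part.* The $\mathrm{PSL}_d(F)$-orbits on $V$ are the classes of the *colour* $|a(L)|\bmod d$. An element $g\in G$ shifts all colours by the valuation of $\det g$. The shifts coming from $\Gamma$ form a subgroup $m\mathbb Z/d\mathbb Z$ with $m\mid d$. So $X$ is coloured by $\mathbb Z/m\mathbb Z$, and $\Pi$ averages over colour classes. In particular, $\Pi$ does not increase $\ell^1$-norms.

The colour of the walk is a random walk on $\mathbb Z/m\mathbb Z$ whose step $|\gamma|$ takes each of the values $1,\dots,d-1$. It is irreducible and aperiodic unless $d=m=2$, the excluded bipartite case. Both $\Pi\mu_t$ and $\pi$ are constant on colour classes, and $\pi$ is stationary. Their distance is therefore the distance of the colour walk from equilibrium. Thus
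$$\|\Pi\mu_t-\pi\|_{TV}\le\beta_t,$$
for a sequence $\beta_t\to0$ depending only on $d$ and $q$.

*The nontrivial part.* For each nonzero value $c$ of $p_t$, let $A^c(x,y)=\mathbf 1[p_t(x,y)=c]$. This kernel is symmetric and $G$-invariant, and $A^c\le\sqrt{p_t/c}$ entrywise. By (3), the positive function $f=q^{-h/2}$ satisfies $A^cf\le Nc^{-1/2}f$. The Schur test now gives
$$\|A^c\|\le Nc^{-1/2}.$$
Explicitly, for $\psi\in\ell^2(V)$, sum the inequality
$$2|\psi(x)\psi(y)|\le|\psi(x)|^2\frac{f(y)}{f(x)}+|\psi(y)|^2\frac{f(x)}{f(y)}$$
against $A^c(x,y)$ to get $|\langle A^c\psi,\psi\rangle|\le Nc^{-1/2}\|\psi\|_2^2$.

Write $\mu_t=\sum_c\nu_c$, where $\nu_c=c\,A^c_X\delta_v$. The measure $\nu_c$ has mass $\mathbb P(p_t(o,Y_t)=c)$. By Cauchy–Schwarz and the Ramanujan property (1),
$$\|(1-\Pi)\nu_c\|_1\le\sqrt n\,\|(1-\Pi)\nu_c\|_2\le N\sqrt{nc}.$$
If $c\le q^{-\ell-u}$, this is at most $Nq^{-u/2}$, and there are at most $N$ such values of $c$. For the other values use $\|(1-\Pi)\nu_c\|_1\le2\|\nu_c\|_1$. By Lemma 1, their total mass is
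$$\mathbb P\big(p_t(o,Y_t)>q^{-\ell-u}\big)\le\mathbb P(S_t\le\ell+u).$$
Since total variation is half the $\ell^1$-norm, we conclude that
$$D_v(t)\ \le\ \mathbb P(S_t\le\ell+u)+N^2q^{-u/2}+\beta_t. \tag{6}$$

### Passing to the limit

The variable $S_1$ takes both values $\pm(d-1)$, so $\sigma>0$. Jensen's inequality then gives $q^{-\mathcal E}<\mathbb E\,q^{-S_1}=1$, so $\mathcal E>0$.

Take $t=\lfloor\ell/\mathcal E+s\sqrt\ell\rfloor$ and $u=\ell^{1/4}$. As $N$ grows polynomially in $\ell$, all the error terms in (5) and (6) tend to $0$. Also
$$\frac{\ell\pm u-\mathcal Et}{\sigma\sqrt t}\longrightarrow-\frac{s\,\mathcal E^{3/2}}{\sigma}.$$
By the central limit theorem, both bounds tend to $\Phi(-s\mathcal E^{3/2}/\sigma)$. They depend on $X$ and $v$ only through $n$, so the convergence is uniform. Since $D_v(t)$ is nonincreasing in $t$, it follows that
$$t_{\rm mix}(\varepsilon)=\frac{\ell}{\mathcal E}-\Big(\frac{\sigma}{\mathcal E^{3/2}}\,\Phi^{-1}(\varepsilon)+o(1)\Big)\sqrt\ell .$$

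Finally, with $\gamma$ running over the nonconstant vectors in $\{0,1\}^d$,
$$C_{d,q}=\frac1{\mathcal E}=\frac{\sum_\gamma q^{Z(\gamma)}}{\sum_\gamma R(\gamma)\,q^{Z(\gamma)}}$$
is rational in $q$. If $|\gamma|=j$, then $Z(\gamma)\le j(d-j)$. Equality holds only for $\gamma=(1,\dots,1,0,\dots,0)$, and then $R(\gamma)=j(d-j)$ as well. So every term of top degree in $q$ has $R(\gamma)=\lfloor d/2\rfloor\lceil d/2\rceil$, which gives
$$C_{d,q}=\frac1{\lfloor d/2\rfloor\lceil d/2\rceil}+O(1/q).\qquad∎$$
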